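\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[text={17cm,25cm},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Ar}{\mathrm{Area}}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Entanglement of arbitrary regions and a sharp cross section inequality\\
in holographic QCD models with a critical end point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the entanglement properties of Einstein-Maxwell-dilaton models of QCD.
First we consider the holographic entanglement entropy (HEE) in models built by potential
reconstruction. For bounded regions of every shape and size, we prove that its change at fixed
chemical potential lies between two positive multiples of the change of the thermal entropy
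density $s$, uniformly in the cutoff. The HEE therefore jumps at every first order transition and
has the critical exponents of $s$ at a critical end point. This establishes the shape
independence that Li, Xu and Huang inferred from a ball and a strip. Then we turn to the mutual
information (MI), conditional mutual information (CMI) and entanglement of purification (Ep) of
two equal strips, with Ep given by the midplane section of a connected entanglement wedge. For
any dilaton potential and positive gauge coupling we prove
\[
MI\le CMI\le \frac{\gamma\,Ts+2\mu\rho}{Ts+\mu\rho}\,Ep,\qquad
\gamma=\frac{2\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}=0.862\ldots
\]
At zero density this raises the constant in the known bound $Ep\ge MI/2$ to its optimal value
$1.159\ldots$. The inequality $Ep\ge CMI\ge MI$, previously observed in one model, thus holds in
all these models when $\mu\rho\le0.137\,Ts$. We show that it can fail in cold dense matter.
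\end{abstract}

\tableofcontents

\section{Introduction}

Entanglement gives a way of describing the phases of strongly coupled matter without a local
order parameter. For a spatial region $A$ with reduced density matrix $\rho_A$, the basic
quantity is $S_A=-\mathrm{tr}\,\rho_A\log\rho_A$. In a theory with a gravity dual it is computed
by the Ryu-Takayanagi (R-T) formula \cite{RT}
\begin{equation}
S_A=\min_{\Sigma\sim A}\frac{\Ar(\Sigma)}{4G_N},
\end{equation}
where $\Sigma$ runs over bulk surfaces homologous to $A$. We set $4G_N=1$.

Many authors have compared this quantity with the phase diagram of holographic QCD
\cite{Zhang,KK,DM,LXH,Li}. Knaute and K\"ampfer \cite{KK} fitted the entropy of a strip near a
critical end point (CEP) and found an exponent close to the thermodynamic value $2/3$. Critical
exponents have since been extracted from strips in other backgrounds \cite{Asadi,JRS,YWL}. In
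particular, Yang, Wu and Liu \cite{YWL} found a common exponent for all the geometric
quantities they examined. These results concern particular models and regions. Entanglement
measures are also known to be poor probes of some transitions \cite{JRS}.

The dependence on the shape of $A$ was raised by Li, Xu and Huang \cite{LXH}. They computed $S_A$
numerically for one ball and one strip in the model of \cite{YY}, and argued that its behavior
on the phase diagram does not depend on the shape. For a general shape the minimal surface is
not known and may jump as the state varies. One must also exclude the possibility that the
response of $S_A$ happens to vanish at the transition.

In a thermal state one also studies the correlations of two regions, measured by
\begin{equation}
MI(A,B)=S_A+S_B-S_{AB},\qquad CMI(A,B|C)=S_{AC}+S_{BC}-S_{ABC}-S_C ,
\end{equation}
and by the entanglement of purification. We follow the proposal of \cite{TU,Nguyen} and write
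$Ep(A,B)$ for the area of the minimal cross section of the entanglement wedge. The general lower
bound is $Ep\ge MI/2$ \cite{TU,Nguyen}, and Bao and Halpern \cite{BH} proved a conditional
version with the same factor $1/2$. Hayden, Parrikar and Sorce \cite{HPS} strengthened the bound
by an additive constant in AdS$_3$. Further bounds were proposed and tested in \cite{JJJM}. For
one pair of equal strips, with $C$ the gap between them, the numerical results of \cite{LXH}
gave the much stronger ordering
\begin{equation}\label{order}
Ep\ge CMI\ge MI .
\end{equation}
We know of no derivation of the first inequality in \eqref{order} or of its range of validity.

This paper addresses both observations of \cite{LXH}. Theorem \ref{t1} bounds the change of
$S_A$ from above and below by the change of the thermal entropy, for all bounded regions and for
the whole class of models to which \cite{YY} belongs. Theorem \ref{t2} replaces the factor $1/2$
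for equal strips by a larger one that depends only on $\mu\rho/Ts$. This factor is optimal in
both limits $\mu\rho/Ts\to0$ and $\mu\rho/Ts\to\infty$. The proofs use no numerical solutions.
The decimals in them are values of elementary functions and gamma functions.

Section 2 describes the models. Section 3 treats the entanglement entropy of a general region.
Section 4 treats $MI$, $CMI$ and $Ep$, and section 5 summarizes the results and their limits.

\section{Holographic QCD model}

We work with the Einstein-Maxwell-dilaton action and the planar ansatz
\begin{align}
S&=\frac1{16\pi G_N}\int d^5x\sqrt{-g}\Big[R-\frac{f(\phi)}4F^2-\frac12(\partial\phi)^2-V(\phi)\Big],
\label{action}\\
ds^2&=\frac{e^{2A_e(z)}}{z^2}\Big[-\chi(z)dt^2+\frac{dz^2}{\chi(z)}+d\vec x^{\,2}\Big],
\end{align}
with $f>0$, $A_e(0)=0$, $\chi(0)=1$ and $\chi(z_H)=A_t(z_H)=0$. The quark chemical potential is
$\mu=A_t(0)=\mu_B/3\ge0$. It is convenient to define
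\begin{equation}
w=\frac{e^{3A_e}}{z^3},\qquad \zeta=w^{-1/3},\qquad k=-\frac{w'}w,\qquad
y=\int_0^z\frac{dz}{\sqrt\chi}.
\end{equation}
Three of the field equations do not contain $V$. They read \cite{YY}
\begin{equation}\label{eom}
\Big(\frac{fA_t'}{\zeta}\Big)'=0,\qquad (w\chi')'=\frac{fA_t'^2}{\zeta},\qquad
\zeta''=\frac16\,\zeta\,\phi'^2 .
\end{equation}
Introduce the increasing functions
\begin{equation}
u=\int_0^z\frac{dz}{w},\qquad v=\int_0^z\frac{\zeta\,dz}{f},\qquad
\bar v=\frac1u\int_0^z v\,\frac{dz}{w}<v ,
\end{equation}
and mark horizon values by a subscript $H$. The first two equations give $A_t=Q(v_H-v)$ with
$Q=\mu/v_H$, and
\begin{equation}\label{chi}
N\equiv-w\chi'=M-Q^2v,\qquad \chi=1-u\,(M-Q^2\bar v),\qquad M=\frac1{u_H}+Q^2\bar v_H .
\end{equation}
The entropy density is $s=w_H$. The charge density, normalized by \eqref{action}, is
$\rho=Q/4\pi$. Hence
\begin{equation}\label{thermo}
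4\pi Ts=N_H=\frac1{u_H}-Q^2(v_H-\bar v_H),\qquad 4\pi(Ts+\mu\rho)=M .
\end{equation}
For $T>0$ the function $N$ is positive and nonincreasing, and $\chi$ falls from $1$ to a simple
zero.

In a \emph{reconstructed model} the functions $A_e(z)$ and $f(z)$ are prescribed, independently
of $T$ and $\mu$, and $\phi$ and $V$ are read off from the field equations. We allow any $A_e$
and $f>0$ that are smooth on an interval $[0,z_{\max})$ on which $k>0$. A \emph{state} is a pair
$(z_H,\mu)$ with $z_H<z_{\max}$ and $T>0$. Since $s$ decreases with $z_H$, we may also label
states by $(s,\mu)$.

The model used in \cite{YY,LXH} is\footnote{Both signs in $f=e^{\pm cz^2-A_e}$ appear in
\cite{YY}. The temperature used in \cite{YY,LXH} is \eqref{thermo} with the $v$ given here,
which corresponds to the lower sign.}
\begin{equation}\label{YYmodel}
A_e=-\frac c3z^2-bz^4,\qquad v=\frac{e^{cz^2}-1}{2c},\qquad
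c=0.227\,\mathrm{GeV}^2,\quad b=-6.25\times10^{-4}\,\mathrm{GeV}^4 .
\end{equation}
It has a CEP at $\mu_B=0.693$ GeV and $T=0.121$ GeV \cite{YY}. In GeV units,
\begin{equation}\label{kYY}
k=\frac3z+0.454\,z-0.0075\,z^3,\qquad k'\le0.454-2\sqrt{0.0675}<0 ,
\end{equation}
and we can take $z_{\max}=8.15$.\footnote{This range contains the CEP. Indeed $k<0.93$ for
$z>7.15$ and $k<0.51$ for $z>7.65$. So $z_H\ge8.15$ implies $w_Hu_H>3/4$, and then $T<0.11$ GeV
by \eqref{thermo}.}

The blackening factors of a reconstructed model are ordered. Take two states with horizons
$z_1\le z_2$ and with $\mu_1\ge\mu_2$, so that $Q_1\ge Q_2$. By \eqref{chi},
\[
\frac{\chi_2-\chi_1}{u}=M_1-M_2-(Q_1^2-Q_2^2)\,\bar v
\]
is nonincreasing in $z$. On $(0,z_1]$ it is therefore at least $\chi_2(z_1)/u(z_1)$. Also
$\chi_2(z_1)=\int_{z_1}^{z_2}N_2\,du$ and $N_2\ge4\pi T_2s_2$. We obtain
\begin{equation}\label{ordchi}
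\chi_2(z)-\chi_1(z)\ \ge\ 4\pi T_2s_2\,\frac{u(z_2)-u(z_1)}{u(z_1)}\,u(z),\qquad 0<z\le z_1 .
\end{equation}
This compares the two states directly, so it also applies to two coexisting phases.

\section{Holographic entanglement entropy}

In this section we fix a reconstructed model and a compact set $\K$ of states. The symbols
$c_0$ and $C_0$ denote positive constants that depend only on these data and may change from
line to line. Since $w\simeq y^{-3}$ near the boundary, we can choose $r_0>0$ such that in every
state of $\K$
\begin{equation}\label{r0}
z_H>r_0,\qquad\text{and}\qquad \chi\ge\tfrac14,\quad -y\,\partial_y\log w>2
\quad\text{for }0<y\le r_0 .
\end{equation}
The region $A\subset\mathbb R^3$ is any bounded set of finite perimeter that contains a ball of
some radius $r\le r_0$. It may be arbitrarily large, and may have corners, holes or several
components. We denote the volume of its convex hull by $\V$. The cutoff is at $z=\epsilon<r/16$,
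the same in all states.

\subsection{Minimal area problem}

An admissible surface $\Sigma$ is the part in $z\ge\epsilon$ of the boundary of
$(A\times\{z<\epsilon\})\cup\Omega$, where $\Omega$ is a bounded set of finite perimeter in
$\epsilon\le z\le z_H$. Pieces lying on the horizon or on the cutoff plane are counted. Let
$(\nu_x,\nu_z)$ and $dH$ be the Euclidean unit normal and area element in the coordinates
$(\vec x,z)$. Then
\begin{equation}\label{area}
\Ar(\Sigma)=\int_\Sigma w\sqrt{\nu_z^2+|\nu_x|^2/\chi}\;dH .
\end{equation}
In the coordinates $(\vec x,y)$ this is the Euclidean area weighted by $w$. Intersecting $\Omega$
with the cylinder over the convex hull of $A$ does not increase the area, so we keep $\Omega$
inside that cylinder. A minimizer exists by compactness and lower semicontinuity of the
perimeter \cite{Maggi}. We do not assume that it is unique. We need only two of its properties.

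\paragraph{The area at large depth is bounded.} Cut $\Omega$ at depth $z'$ and close it with a
flat lid. The lid has area at most $w(z')\V$, so minimality gives
\begin{equation}\label{lid}
\Ar(\Sigma\cap\{z>z'\})\le w(z')\,\V,\qquad \Ar(\Sigma)\le w(\epsilon)\,\V .
\end{equation}
Integrating over $z'$, we find a bound that does not depend on the cutoff:
\begin{equation}\label{moment}
\int_\Sigma z^4\,d\Ar\le\V\Big[\epsilon^4w(\epsilon)+\int_\epsilon^{z_H}4z^3w\,dz\Big]\le C_0\V .
\end{equation}

\paragraph{The surface cannot stay close to the boundary.} Put the center of the ball contained
in $A$ at $\vec x=0$. In the coordinates $(\vec x,y)$ consider the cap and the vector field
\[
D=\{|\vec x|^2+(y+r/2)^2<r^2,\ z\ge\epsilon\},\qquad X=\frac wr\,(\vec x,\ y+r/2).
\]
The base of $D$ lies in $A$. In $D$ we have $|X|\le w$, and on the spherical boundary $X$ is $w$
times the unit normal. Since $y+r/2\ge2y$ in $D$, \eqref{r0} gives
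\[
\operatorname{div}X=\frac wr\big[4+(y+r/2)\,\partial_y\log w\big]<0 .
\]
Suppose that $D\setminus\Omega$ has positive volume. The divergence theorem on this set shows that
the part of the spherical boundary outside $\Omega$ has smaller area than $\Sigma\cap D$. Then
$\Omega\cup D$ gives a smaller area than $\Omega$, a contradiction. Hence $D\subset\Omega$ up to
a null set.

In the slab $P=\{r/16<z<r/8\}$ we have $y\le r/4$. So each slice of $\Omega$ at fixed $z$ in $P$
contains a ball of radius $r/2$, and by the isoperimetric inequality its perimeter is at least
$\pi r^2$. The coarea formula gives $\int_{\Sigma\cap P}|\nu_x|\,dH\ge\pi r^3/16$. On the other
hand, \eqref{lid} gives $H(\Sigma\cap P)\le\V\,w(r/16)/w(r/8)\le C_0\V$. By the Cauchy-Schwarz
inequality,
\begin{equation}\label{side}
\int_{\Sigma\cap P}|\nu_x|^2\,dH\ge\frac{c_0r^6}{\V}.
\end{equation}

\subsection{Comparison with the black hole entropy}

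\subsubsection{The lower bound}

An ordering of radial metrics implies an ordering of R-T areas, as used for example in
\cite{MS}. To reach the critical point we need a quantitative version. Take two states of $\K$
with $s_1\ge s_2$ and $\mu_1\ge\mu_2$. A minimizer $\Sigma$ for state 1 is admissible for
state 2. Since $\chi_1\le\chi_2\le1$,
\[
\sqrt{\nu_z^2+\frac{|\nu_x|^2}{\chi_1}}-\sqrt{\nu_z^2+\frac{|\nu_x|^2}{\chi_2}}
\ \ge\ \frac{|\nu_x|^2(\chi_1^{-1}-\chi_2^{-1})}{2\chi_1^{-1/2}}
\ \ge\ \frac12|\nu_x|^2(\chi_2-\chi_1).
\]
By \eqref{ordchi}, $w(\chi_2-\chi_1)\ge c_0\,r\,(s_1-s_2)$ in $P$. We keep only the contribution
of $P$ and use \eqref{side}:
\begin{equation}\label{lower}
S_A(1)-S_A(2)\ge\Ar_1(\Sigma)-\Ar_2(\Sigma)\ge\frac{c_0r^7}{\V}\,(s_1-s_2).
\end{equation}

\subsubsection{The upper bound}

For the opposite estimate we use a coordinate in which the horizon does not move. Let $\theta$ be
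smooth and nondecreasing, with $\theta=0$ on $[0,r_0/2]$ and $\theta(r_0)=1$. Put
$z=\tau+(z_H-r_0)\theta(\tau)$ for $0\le\tau\le r_0$. In the coordinates $(\vec x,\tau)$ all
states have the same admissible surfaces, and the area density is
\[
j=\sqrt{\alpha_1\nu_\tau^2+\alpha_2|\nu_x|^2},\qquad \alpha_1=w^2,\qquad
\alpha_2=w^2(\partial_\tau z)^2/\chi .
\]
For $\tau\le r_0/2$ only $\chi$ depends on the state, and $1-\chi$ is $\tau^4$ times a smooth
function by \eqref{chi}. For $\tau\ge r_0/2$ the function $\chi/(r_0-\tau)$ is smooth and
positive, because $T>0$. Let $\alpha_i^0$ refer to any fixed state. It follows that
$\tau^{-4}\log(\alpha_i/\alpha_i^0)$ is smooth in $(\tau,s,\mu)$ for $0\le\tau\le r_0$ and for
states near $\K$. For a fixed surface this gives
\begin{equation}\label{jj}
|j_1-j_2|\le C_0\tau^4j_2\,\big(|s_1-s_2|+|\mu_1-\mu_2|\big),\qquad
\partial_s^2j\le C_0\tau^4j .
\end{equation}
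Since $\tau\le z$, \eqref{moment} and \eqref{jj} show that $\int\tau^4j\,dH\le C_0\V$ for a
minimizer of any state of $\K$, with $j$ evaluated in any state of $\K$. The area of each such
surface is thus a function on $\K$ whose Lipschitz constant and second $s$-derivative are at most
$C_0\V$. The entropy $S_A$ is the minimum of these functions. A minimum preserves a common
Lipschitz constant, and it preserves concavity. Together with \eqref{lower} this proves our first
result.

\begin{theorem}\label{t1}
For every reconstructed model and compact set $\K$ of states there are $r_0,c_0,C_0>0$ with the
following property. Let $A$ be a bounded set of finite perimeter that contains a ball of radius
$r\le r_0$ and has a convex hull of volume $\V$. Let $\epsilon<r/16$. Then any two states of $\K$
with the same $\mu$ and with $s_1>s_2$ satisfy
\begin{equation}\label{main1}
\frac{c_0r^7}{\V}\ \le\ \frac{S_A(s_1,\mu)-S_A(s_2,\mu)}{s_1-s_2}\ \le\ C_0\V .
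\end{equation}
The lower bound also holds if $\mu_1>\mu_2$. Moreover $S_A$ is Lipschitz on $\K$ with constant
$C_0\V$, and $S_A-C_0\V s^2$ is concave in $s$ on every interval in $\K$ of fixed $\mu$.
\end{theorem}

No constant depends on $\epsilon$. The theorem therefore also holds for any limit $\epsilon\to0$
of the entropy with its value in a reference state subtracted.

\subsection{Behavior on the phase diagram}

All statements in this subsection hold for every region allowed in Theorem \ref{t1}.

\paragraph{Stable branches.} By \eqref{thermo}, $T$ decreases with $\mu$ at fixed $s$. On a branch
with positive specific heat, $s$ therefore increases with both $T$ and $\mu$. Hence $S_A$ is
locally Lipschitz and strictly increasing in both variables. In particular it has no extremum in
the crossover region.

\paragraph{First order transitions.} Apply \eqref{main1} to two coexisting states. The entropy
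$S_A$ jumps in the same direction as $s$, by at least $c_0r^7\Delta s/\V$.

\paragraph{The critical end point.} Let the CEP be at $(s_E,\mu_E)$, with temperature $T_E$. By
the concavity statement, $S_A(s,\mu_E)$ has right and left derivatives $R_A^\pm$ at $s_E$, and its
one-sided derivatives tend to $R_A^\pm$ as $s\to s_E^\pm$. By \eqref{main1},
$0<R_A^+\le R_A^-<\infty$. With $\delta s=s-s_E$ and $\delta\mu=\mu-\mu_E$ we get
\begin{equation}\label{linear}
S_A-S_A^E=R_A^{\pm}\,\delta s+o(\delta s)+O(\delta\mu),\qquad \pm=\operatorname{sign}\delta s .
\end{equation}
At an ordinary CEP the equation of state is
$T-T_E=a_0\,\delta\mu+a\,\delta s^3-a'\delta\mu\,\delta s+\cdots$ with $a,a'>0$. The Maxwell
construction puts the coexisting phases at $\delta s\simeq\pm(a'\delta\mu/a)^{1/2}$. Then
\eqref{linear} gives
\begin{align}
S_A-S_A^E&\simeq\pm R_A^\pm\Big|\frac{T-T_E}{a}\Big|^{1/3},\qquad
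\frac{\partial S_A}{\partial T}\simeq\frac{R_A^\pm}{3a^{1/3}}\,|T-T_E|^{-2/3}
&&(\mu=\mu_E),\\
\Delta S_A&\simeq(R_A^++R_A^-)\Big(\frac{a'\delta\mu}{a}\Big)^{1/2}
&&(\text{first order line}).
\end{align}
The exponents $1/3$, $2/3$ and $1/2$ are thus exact for all shapes and sizes. If the CEP is
degenerate, \eqref{linear} still gives $S_A$ the exponent of $s$ at $\mu=\mu_E$. At an ordinary
CEP the region even cancels from the amplitude ratio
\begin{equation}
\frac{\Delta S_A(\mu_E+\delta\mu)}{S_A(T_E+\delta T)-S_A(T_E-\delta T)}\simeq
\frac{\Delta s(\mu_E+\delta\mu)}{s(T_E+\delta T)-s(T_E-\delta T)},
\qquad \delta\mu,\ \delta T\to0^+,
\end{equation}
where the denominators are taken at $\mu=\mu_E$.

\section{Other entanglement properties}

The quantities $MI$ and $CMI$ are linear combinations of entropies. For bounded regions they
therefore obey \eqref{linear} and are never more singular than $s$, but the coefficients may now
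cancel. To say more we take parallel strips, with all areas given per unit transverse area.

A translation invariant surface is a curve in the metric $w^2(dy^2+dx_1^2)$. For $p\ge w_H$ define
the depth $z_*$ by $w(z_*)=p$, and put
\begin{equation}\label{G}
G(p)=2\int_\epsilon^{z_*}\sqrt{w^2-p^2}\;dy,\qquad
\hat\ell(p)=-G'(p)=2\int_\epsilon^{z_*}\frac{p\,dy}{\sqrt{w^2-p^2}} .
\end{equation}
Limits of integration always refer to $z$. Because
$w\sqrt{dy^2+dx_1^2}\ge p|dx_1|+\sqrt{w^2-p^2}\,|dy|$, a curve of width $\ell$ and depth $z_*$ has
length at least $p\ell+G(p)$. Now $\hat\ell$ diverges at $p=w_H$ and vanishes at $p=w(\epsilon)$.
So the minimum of $p\ell+G(p)$ occurs where $\hat\ell(p)=\ell$, and there the bound is attained
by a geodesic. The entropy of a strip is therefore
\begin{equation}\label{minp}
S(\ell)=\min_p\,[\,p\ell+G(p)\,].
\end{equation}
We write $p_\ell$ and $z_\ell$ for a minimizing momentum and its depth. The function $S$ is
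increasing and concave, and $z_\ell$ increases with $\ell$. The divergence of $G$ does not depend
on $p$, and from now on we let $\epsilon\to0$ in all finite quantities. Two constants will occur:
\begin{equation}
\gamma=\int_0^1\frac{2t^3dt}{\sqrt{1-t^6}}=\frac{2\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}\approx0.86237,
\qquad
\gamma_1=\int_0^1\frac{t\,dt}{\sqrt{1-t^6}}=\frac{\pi}{3\sqrt3\,\gamma}\approx0.70109 .
\end{equation}

For two states ordered as in \eqref{ordchi}, with $z_1<z_2$, \eqref{minp} gives
$S_1-S_2\ge G_1(p)-G_2(p)>0$, where $p$ is the minimizer of state 1. So the entropy of a strip also
increases with $T$ on stable branches. The dip and the weak peak reported in \cite{LXH} therefore
cannot be features of the model in the limit $\epsilon\to0$.

\subsection{Mutual information and conditional mutual information}\label{secMI}

Let $A$ and $B$ have widths $\ell_A$ and $\ell_B$, let the gap $C$ have width $d$, and put
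$L=\ell_A+d+\ell_B$. Then
\begin{align}
MI&=\max\{0,\ S(\ell_A)+S(\ell_B)-S(d)-S(L)\},\\
CMI&=S(\ell_A+d)+S(\ell_B+d)-S(d)-S(L).
\end{align}
Since $S$ is increasing and concave, $CMI\ge MI$. The wedge is connected when $MI>0$.

For narrow strips the cancellation mentioned above does not occur. This follows from
\eqref{ordchi} and the familiar small width expansion \cite{FKK,BMV}. Let
$\delta=\partial/\partial s$ at fixed $\mu$ in a reconstructed model. By \eqref{chi},
$\delta\chi=-\kappa z^4(1+O(z))$ with $\kappa=\delta M/4$, and \eqref{ordchi} shows that
$\kappa>0$, also at the CEP. After the substitution $z=z_*t$ in \eqref{G}, $\hat\ell/z_*$ is smooth
up to $z_*=0$, where it equals $\gamma$. Deeper surfaces have widths bounded away from zero, so
$z_\ell$ is unique and smooth for small $\ell$. From \eqref{minp},
\begin{equation}
\delta S(\ell)=-\int_0^{z_\ell}\sqrt{w^2-p_\ell^2}\,\frac{\delta\chi}{\chi}\,dy
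=\frac{3\gamma_1}{5\gamma^2}\,\kappa\,\ell^2\,\big(1+O(\ell)\big),
\end{equation}
with a smooth remainder. On a compact set of states there is thus an $L_0>0$ below which $\delta S$
is increasing and strictly convex. For $L<L_0$ it follows that $\delta\,CMI<0$, and that
$\delta MI\le\delta\,CMI<0$ when $MI>0$.

\subsection{Entanglement of purification}

From now on $\ell_A=\ell_B=\ell$. The midplane section between the two R-T surfaces of widths $d$
and $L$ has area
\begin{equation}\label{E0}
E_0=\int_{z_d}^{z_L}w\,dy .
\end{equation}
This is the quantity computed as $Ep$ in \cite{LXH,Li}. For a connected wedge $Ep\le E_0$, and
\begin{equation}\label{crit}
Ep=E_0\qquad\text{if } k\sqrt\chi\ \text{ is nonincreasing on }(0,z_L].
\end{equation}
To see this, note that the metric $w^2(dy^2+dx_1^2)$ has curvature $w^{-2}\partial_y(k\sqrt\chi)$.
Under the stated condition the wedge is complete, simply connected and nonpositively curved, with
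geodesic boundaries. The distance between points of the two boundaries is then a convex
function, so the common perpendicular is its global minimum. The condition holds for narrow strips
in every reconstructed model. By \eqref{kYY} it holds for all strips in the model
\eqref{YYmodel}.

For narrow strips, varying \eqref{G} at fixed width gives
$\delta z_\ell\simeq-(2\gamma_1/5\gamma)\kappa z_\ell^5$. Hence
\begin{equation}
\delta\int^{z_\ell}w\,dy=\Big(\frac14-\frac{2\gamma_1}{5\gamma}\Big)\frac{\kappa\ell^2}{\gamma^2}
\big(1+O(\ell)\big),
\end{equation}
again with a smooth remainder. The bracket is negative, so $\delta E_0<0$ for small $L$.

For sufficiently narrow strips with a connected wedge, $MI$, $CMI$ and $Ep$ are therefore smooth
functions of $s$ with negative slope. They have the exponents of $s$ at the CEP, and they
\emph{decrease} as $T$ rises. This sign agrees with the numerical results for $CMI$ and $Ep$ near
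the transition in \cite{Li}. It is opposite to the trend reported in \cite{LXH}.

\subsection{The inequality between $Ep$, $CMI$ and $MI$}

We now allow strips of any width. The argument involves a single solution of \eqref{eom}, so it
applies equally to models with a fixed potential $V(\phi)$. We assume that $T>0$, that $w'<0$ on
$(0,z_H]$, and that $\phi$ is real on $(0,z_L]$. By \eqref{eom}, $\zeta$ is then convex on
$(0,z_L]$. If $\phi$ is real everywhere, $w'<0$ is automatic because $\zeta'\ge\zeta'(0)=1$.

Put $\xi=\zeta/\zeta(z_d)$, so that $w=p_d\,\xi^{-3}$, and define
\begin{equation}
\eta=\frac{p_L}{p_d}\in(0,1),\qquad \sigma=\sqrt{(1-\eta^2\xi^6)_+}\,,\qquad
g_\eta=\frac{1-\eta\xi^6}{\sqrt{1-\xi^6}}-\sigma\quad(\xi<1).
\end{equation}
Here $(\cdot)_+$ is the positive part. The function $g_\eta$ is positive, because
\begin{equation}\label{gid}
g_\eta=\frac{(1-\eta)^2\,\xi^6}{\sqrt{1-\xi^6}\;D_\eta},\qquad
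D_\eta=1-\eta\xi^6+\sigma\sqrt{1-\xi^6}.
\end{equation}
Use $p_L$ as a trial value in \eqref{minp} for $S(\ell+d)$, and then insert $d=\hat\ell(p_d)$.
This gives
\begin{equation}\label{start}
CMI\le(p_L-p_d)\,d+G(p_L)-G(p_d)=\int_{z_d}^{z_L}2\sigma\,w\,dy-\int_0^{z_d}2g_\eta\,w\,dy .
\end{equation}
Dropping the last term gives the known bound $CMI\le2E_0$. We will show that the field equations
force this term to be large:
\begin{equation}\label{key}
\int_0^{z_d}2g_\eta\,Nw\,dy\ \ge\ \int_{z_d}^{z_L}(2\sigma-\gamma)_+\,Nw\,dy .
\end{equation}

\subsubsection{Reduction to the AdS-Schwarzschild profile}

Regard $\chi$ as a function of $t=\xi^4$. From \eqref{chi},
\[
\frac{d\chi}{dt}=-\frac{\zeta(z_d)^4}{4}\,\frac{N}{\zeta'},\qquad
Nw\,dy=2p_d^2\,\xi^{-6}\,(-d\sqrt\chi).
\]
Since $N$ is positive and nonincreasing and $\zeta'$ is positive and nondecreasing, $\chi$ is a
decreasing convex function of $t$. Its tangent line at $t=1$ has the form
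$\chi_0=\mathrm{const}\cdot(1-mt)$ with $0<m<1$. We claim that replacing $\chi$ by $(\chi_0)_+$ can
only lower the left side of \eqref{key} and raise the right side.

For $t<1$ let $q=|\chi'(t)|$, so that $q\ge|\chi'(1)|$. Convexity gives
$\chi(t)\le\chi(1)+q(1-t)$. The expression $q/\sqrt{\chi(1)+q(1-t)}$ increases with $q$. Hence
$-d\sqrt\chi\ge-d\sqrt{\chi_0}$, which proves the claim for the left side.

For $t>1$ we have $\chi\ge(\chi_0)_+$. So each interval $[1,t]$ has no more mass under
$-d\sqrt\chi$ than under $-d\sqrt{(\chi_0)_+}$. The weight $\xi^{-6}(2\sigma-\gamma)_+$ is
nonnegative and nonincreasing, and it vanishes before $z_L$. It is thus a positive superposition
of indicator functions of such intervals, which proves the claim for the right side.

It remains to prove that $J(\eta,m)\ge I(\eta,m)$ for all $\eta,m\in(0,1)$, where
\begin{equation}
J=\int_0^1\frac{2g_\eta\,d\xi}{\xi^3\sqrt{1-m\xi^4}},\qquad
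I=\int_1^{m^{-1/4}}\frac{(2\sigma-\gamma)_+\,d\xi}{\xi^3\sqrt{1-m\xi^4}} .
\end{equation}

\subsubsection{Estimate of the two integrals}

Write $\beta=2-\gamma$. Integrating the derivative of $\xi^{-2}(1-\sqrt{1-\xi^6})$ over $(0,1)$
gives $J(0,0)=\beta/2$. We have $g_\eta=g_0-\eta\xi^6/\sqrt{1-\xi^6}+(1-\sigma)$ and
$1-\sigma\ge\eta^2\xi^6/2+\eta^4\xi^{12}/8$. Therefore
\begin{equation}\label{J0}
2J(\eta,0)\ge\beta-2\gamma\eta+\frac{\eta^2}2+\frac{\eta^4}{20}.
\end{equation}

To restore $m$, consider the probability measure on $(0,1)$ proportional to
$g_\eta\,\xi^{-3}d\xi$. For $\eta=0$ the mean of $\xi^4$ is $(4\gamma_1-2)/\beta>0.7$. The ratio
$D_\eta/D_0$ is the average of $1-\eta\xi^6$ and $\sigma$ with weights $1$ and $\sqrt{1-\xi^6}$.
Both functions decrease with $\xi$, and the weight shifts toward the first, which is the smaller.
So $D_\eta/D_0$ decreases, and $g_\eta/g_0$ increases by \eqref{gid}. The mean of $\xi^4$
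consequently exceeds $0.7$ for every $\eta$. Jensen's inequality now gives
\begin{equation}\label{Jm}
\sqrt{1-0.7m}\;J(\eta,m)\ge J(\eta,0).
\end{equation}

Next we bound $I$. For any $\lambda>0$ we have $2\sigma\le\lambda+\sigma^2/\lambda$. Hence
\[
I\le\tilde I(m)\equiv\int_1^{m^{-1/4}}\frac{(b_1\xi^{-3}-b_2\xi^3)_+}{\sqrt{1-m\xi^4}}\,d\xi,
\qquad b_1=\lambda+\frac1\lambda-\gamma,\qquad b_2=\frac{\eta^2}\lambda .
\]
If $b_2\ge b_1$ this vanishes. Otherwise let $m_*=(b_2/b_1)^{2/3}$. For $m\le m_*$ the integrand is
supported on the fixed interval $[1,m_*^{-1/4}]$, where $(1-0.7m)/(1-m\xi^4)$ increases with $m$.
To bound $\sqrt{1-0.7m}\,\tilde I$ it is thus enough to take $m\ge m_*$. In that range the integral
is elementary:
\[
2\tilde I=\sqrt{1-m}\,\Big(b_1-\frac{b_2}m\Big).
\]
The inequality of arithmetic and geometric means gives $\sqrt{(1-m)(1-0.7m)}\le1-0.85m$, and also
$(1-0.85m)(b_1-b_2/m)\le(\sqrt{b_1}-\sqrt{0.85\,b_2})^2$. So for all $m$ and $\lambda$,
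\begin{equation}\label{Im}
2\sqrt{1-0.7m}\;I(\eta,m)\le\big(\sqrt{b_1}-\sqrt{0.85\,b_2}\big)^2 .
\end{equation}

By \eqref{Jm} it suffices to check that the right side of \eqref{J0} minus the right side of
\eqref{Im} is nonnegative, or that $I=0$. There are three cases.
\begin{itemize}
\item For $\eta\le2/3$ take $\lambda=1$. Since $2\sqrt{0.85\beta}-2\gamma>0.24$, the difference is
at least $0.24\eta-0.35\eta^2\ge0$.
\item For $2/3\le\eta\le0.91$ take $\lambda=1/2$. Since $2\sqrt{1.7(\beta+1/2)}-2\gamma>1.61$, the
difference is at least $-\frac12+1.61\eta-1.2\eta^2+\eta^4/20$. This polynomial is concave on the
interval. It exceeds $0.04$ at $\eta=2/3$ and $0.005$ at $\eta=0.91$.
\item For $\eta\ge0.91$ we have $2\sigma<0.83<\gamma$ when $\xi\ge1$, so $I=0$.
\end{itemize}
This proves $J\ge I$, and with it \eqref{key}.

\subsubsection{The bound}

Since $N\le M$, the last integral in \eqref{start} is at least $1/M$ times the left side of
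\eqref{key}. We use $2\sigma\le\gamma+(2\sigma-\gamma)_+$ and $1-N/M=Q^2v/M$ to find
\begin{equation}\label{local}
CMI\le\gamma E_0+\int_{z_d}^{z_L}\frac{Q^2v}{M}\,(2\sigma-\gamma)_+\,w\,dy .
\end{equation}
Finally $(2\sigma-\gamma)_+\le2-\gamma$, and $Q^2v/M\le\mu\rho/(Ts+\mu\rho)$ by \eqref{thermo}.
This gives our second result.

\begin{theorem}\label{t2}
Consider a planar, asymptotically AdS$_5$ black hole solution of \eqref{action} with $T>0$, for any
$V$ and any $f>0$. Take two strips of equal width at any separation. Assume that $\phi$ is real,
or only that $w'<0$ and $\phi$ is real on $(0,z_L]$. Then
\begin{equation}\label{main2}
MI\le CMI\le\frac{\gamma\,Ts+2\mu\rho}{Ts+\mu\rho}\;E_0 .
\end{equation}
Here $E_0=Ep$ whenever the wedge is connected and its minimal section is the midplane, in
particular under the condition in \eqref{crit}.
\end{theorem}

The coefficient is smaller than $2$ at every $T>0$. At $\mu=0$ the theorem says that
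$E_0\ge1.159\,CMI$ at all temperatures. It gives $E_0\ge CMI\ge MI$ whenever
$\mu\rho\le(1-\gamma)Ts$.

\subsection{Optimality of the bound}\label{secopt}

\paragraph{Zero density.} Let $d\to0$ at fixed $\ell$. Then $z_d\simeq d/\gamma$ and
$E_0\simeq\gamma^2/2d^2$. Since $S'(d)=p_d\simeq\gamma^3/d^3$, both $MI$ and $CMI$ behave as
$\gamma^3/2d^2$. So $MI/E_0\to\gamma$, and the constant $\gamma$ cannot be lowered in any model
at any temperature.

\paragraph{Cold dense matter.} We construct reconstructed models with a real dilaton in which
$MI/Ep$ is arbitrarily close to $2$. Let $h$ be smooth and convex, zero for $z\le1$ and positive
for $z>1$. For parameters $\Lambda>0$ and $z_0>1$ take
\[
\zeta=z+\Lambda h(z),\qquad f=\frac{\zeta}{z},\qquad N=\frac{12\,(z_0^2-z^2)}{z_0^6}.
\]
Then $v=z^2/2$, so $N$ has the form \eqref{chi}, and $\phi$ is real because $\zeta$ is convex. For
$z\le1$ the metric is that of the extremal charged black brane,
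$\chi=(1-z^2/z_0^2)^2(1+2z^2/z_0^2)$.

The horizon is fixed by $\chi(1)=\int_1^{z_H}N\zeta^3dz$. As $\Lambda\to\infty$ this forces
$z_H\to1$, so that $N_H>0$ and $T>0$. It also gives $w_H\le N(1)(z_H-1)/\chi(1)\to0$. For $z>1$ we
have $w\le1$ and $\chi\ge N_H(z_H-z)$, so $\int_1^{z_H}w\,dy\to0$.

Choose $d=\hat\ell(8)$, the width of the geodesic of depth $1/2$. The width increases with depth
for $z_*\le1$, so $z_d\ge1/2$. Also $S(d)\le8d+G(8)$. By \eqref{minp},
$S(\ell)-w_H\ell\to G(w_H)$ as $\ell\to\infty$, and hence
$2S(\ell)-S(d)-S(L)\to G(w_H)-w_Hd-S(d)$. Taking first $\ell\to\infty$ and then $\Lambda\to\infty$,
we find
\[
\liminf MI\ge2E-8d,\qquad \limsup Ep\le E,\qquad E=\int_{1/2}^1\frac{dz}{z^3\sqrt\chi}.
\]
Now let $z_0\to1$. Then $d$ stays bounded, $E$ diverges logarithmically, and
$Ts/(Ts+\mu\rho)=N_H/M\to0$. So $MI/Ep\to2$. The limiting coefficient $2$ in \eqref{main2} is
therefore optimal as well, and the ordering \eqref{order} is false in general at finite density.

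\subsection{Application to the holographic QCD model}

For the model \eqref{YYmodel} the local form \eqref{local} gives \eqref{order} well beyond the CEP.
We use GeV units and assume $L\le1$ and $\mu_B\le1$.

First we bound the depth. Since $\chi\le1$, the width of a geodesic is at least the value of
$\hat\ell$ computed with $\chi=1$. That value increases with $z_*$, because $k$ decreases. For
$z\le1.6$ we have $zk\le n\equiv4.2$, so
\begin{equation}\label{power}
w(z_*)/w(z)\ge(z/z_*)^n,\qquad z\le z_*\le1.6 .
\end{equation}
A geodesic of depth at least $1.6$ therefore has width at least
\[
1.6\int_0^1\frac{2t^n\,dt}{\sqrt{1-t^{2n}}}=\frac{3.2}{n}\int_0^{\pi/2}(\sin\vartheta)^{1/n}d\vartheta
\ \ge\ \frac{1.6\,\pi}{n}\,2^{-1/n}>1.01 .
\]
We used Jensen's inequality and the mean value $-\log2$ of $\log\sin\vartheta$. Hence $z_L<1.6$.
In this range $\phi'^2/6=A_e'^2+2c+20bz^2>0$, so \eqref{local} applies.

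Next, $u'\le z^3e^{cz^2}\le2vv'$ gives $u_H\le v_H^2$. With $M\ge1/u_H$ this yields
$Q^2/M\le\mu^2\le1/9$. Put $\omega=z^2/z_L^2$. Since $v$ is convex in $z^2$, we have
$v\le v(1.6)\,\omega<1.74\,\omega$. By \eqref{power}, $\sigma^2\le1-\omega^5$, so
$2\sigma-\gamma\le\beta-\omega^5$. The maximum of $\omega(\beta-\omega^5)$ is
$\frac56\beta(\beta/6)^{1/5}<0.69$. Therefore
\[
\frac{Q^2v}{M}(2\sigma-\gamma)_+<\frac{1.74\times0.69}{9}<0.134<1-\gamma .
\]
Inserting this in \eqref{local} and using \eqref{crit}, we obtain the following.

\begin{corollary}
In every state of the model \eqref{YYmodel} with $\mu_B\le1$ GeV, any two equal strips with
$L\le1\,\mathrm{GeV}^{-1}$ and a connected wedge satisfy $Ep>CMI\ge MI$.
\end{corollary}

This includes the configuration $\ell=0.45$, $d=0.1$ for which \eqref{order} was observed in
\cite{LXH}.

\section{Conclusion and discussion}

We have shown that in every reconstructed model the entanglement entropy of an arbitrary bounded
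region follows the black hole entropy, in the sense of \eqref{main1}. It increases through the
crossover, jumps at the first order line, and has the thermodynamic exponents at the CEP. The
region enters the leading critical behavior only through the positive factors $R_A^\pm$. For
narrow strips, $MI$, $CMI$ and $Ep$ have the same exponents with the opposite sign. For equal
strips of any width we proved the bound \eqref{main2}, which does not depend on the dilaton
potential. It shows that the ordering $Ep\ge CMI\ge MI$ at low density comes from the field
equations and from $\gamma<1$. The example of section \ref{secopt} shows that a large charge
density can destroy this ordering.

Several questions remain. The lower bound in Theorem \ref{t1} uses the fact that $A_e$ is the same
in all states, so it does not cover models with a fixed potential such as those of \cite{KK,Li}.
Theorem \ref{t2} does cover them, but we have proved that the midplane is the minimal section only
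under the condition in \eqref{crit}, and we have not treated unequal strips. We have not estimated
the width $L_0$ of section \ref{secMI}. Finally, the best coefficient in \eqref{main2} at
intermediate values of $\mu\rho/Ts$ is not known.

\end{document}
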